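\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\Cmap}{\Cbb_{\mathrm{map}}}
\newcommand{\Cess}{\Cbb_{\mathrm{ess}}}
\newcommand{\Cmax}{\Cbb_{\max}}
\newcommand{\Cpspc}{\Cbb_{\mathrm{pspc}}}
\newcommand{\Ctrop}{\Cbb_{\mathrm{trop}}}

\begin{document}

\title[Approximation of radial weights by two entire functions]{Approximation of radial weights by two entire functions: a short proof of the Abakumov--Doubtsov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D15; Secondary 30H99, 32H35, 41A58}


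\keywords{Entire function, radial weight, proper holomorphic map, tropical power series, essential weight}

\begin{abstract}
Abakumov and Doubtsov described, in four equivalent ways, the radial weights on the complex plane
that are comparable to the modulus of a holomorphic map $\Cbb\to\Cbb^n$.
We give a short proof of their theorem that relies only on Cauchy's inequalities and the three-circles theorem.
A single construction, based on a covering of the half-line by intervals, produces both the map and an approximating
power series with positive coefficients.
It also lowers the target dimension from $n=3$ to the optimal value $n=2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

By a \textsl{weight function} we mean a continuous, non-decreasing and unbounded function
$w:[0,+\infty)\to(0,+\infty)$. The corresponding \textsl{radial weight} on $\Cbb$ is $w(z)=w(|z|)$.
Two positive functions $u$ and $v$ are \textsl{equivalent}, $u\asymp v$, if both $u/v$ and $v/u$ are bounded.
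A \textsl{monomial} is a function $at^n$ with $a>0$ and $n\in\Zbb_+=\{0,1,\dots\}$.

\subsection{Approximation by proper holomorphic maps}
The following property, like the rest of our terminology, is taken from the work of
E.~Abakumov and E.~Doubtsov \cite{AD18}.

\begin{definition}
We write $w\in\Cmap$ if $|F|\asymp w$ on $\Cbb$ for some $n\in\Nbb$ and some holomorphic map $F:\Cbb\to\Cbb^n$.
\end{definition}

Such a map is proper, because $w$ tends to infinity.
The value $n=1$ never occurs, by Liouville's theorem applied to $1/F$.

In the unit disk, the analogous problem goes back to W.~Ramey and D.~Ullrich \cite{RU91}.
It is solvable exactly when $w$ is equivalent to a weight $v$ with $\log v(e^x)$ convex, and then $n=2$ suffices \cite{AD15}.
The proof approximates $v$ by powers $at^\beta$ and rounds the real exponents $\beta$ to integers.
In the plane, rounding costs an unbounded factor, and the answer is different.

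\subsection{Related properties and the main theorem}
For an entire function $f$, let $M_f(t)=\max_{|z|=t}|f(z)|$.
The \textsl{associated weight} $\widetilde w(z)$ of \cite{BBT98} is the supremum of $|f(z)|$
over all entire $f$ with $|f|\le w$ on $\Cbb$. This class of functions is rotation invariant, so
\begin{equation}\label{e_assoc}
\widetilde w(t)=\sup\{M_f(t):\ f \textrm{ is entire},\ M_f\le w\}\le w(t),\quad t\ge0.
\end{equation}
A weight function $v$ is \textsl{log-tropical} if $\log v(e^x)$ is a tropical power series.
Explicitly, this means that
\begin{equation}\label{e_trop}
v(t)=\sup_{n\in E}a_nt^n,\quad t>0,
\end{equation}
for a set $E\subset\Zbb_+$ and coefficients $a_n>0$.

\begin{definition}
For a weight function $w$, we write
\begin{itemize}
\item $w\in\Cess$ if $w$ is \textsl{essential}, that is, $w\asymp\widetilde w$;
\item $w\in\Cmax$ if $w\asymp M_f$ for an entire function $f$;
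\item $w\in\Cpspc$ if $w(t)\asymp\sum_{k\ge0}c_kt^k$, $t\ge 0$, with all $c_k\ge0$;
\item $w\in\Ctrop$ if $w\asymp v$ for a log-tropical weight function $v$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t_main}
For every weight function $w$, the five properties
\[
w\in\Cmap,\quad w\in\Cess,\quad w\in\Cmax,\quad w\in\Cpspc,\quad w\in\Ctrop
\]
are equivalent. If they hold, then $|f|+|g|\asymp w$ on $\Cbb$ for two entire functions $f$ and $g$
with non-negative Taylor coefficients.
\end{theorem}

The equivalence is \cite[Theorem~2]{AD18}, announced in \cite{ADcras}.
The construction in \cite{AD18} uses three functions; the last assertion of Theorem~\ref{t_main} appears to be new.

\subsection{Earlier arguments}
The only earlier proof known to us is that of \cite{AD18}. It has three substantial parts.
The implication $w\in\Cess\Rightarrow w\in\Ctrop$ rests on a lemma quoted from P.~Erd\H{o}s and T.~K\H{o}v\'ari \cite{EK56}.
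The implication $w\in\Ctrop\Rightarrow w\in\Cpspc$ is quoted from U.~Schmid \cite{Sch95}.
For $w\in\Ctrop\Rightarrow w\in\Cmap$, the tropical series is thinned out, and two lemmas on the geometry of
the remaining lines compare terms that are three steps apart.
Neighboring terms need not be separated there, which is why three series are used.

We construct instead a sequence of monomials in which each term is, at some point, at least three times
as large as its neighbors. All the required estimates then come from summing a geometric progression.
The construction does not use slopes, tangents or intersection points of lines.

Several ingredients are borrowed. Lemma~\ref{l_EK} is the lemma of Erd\H{o}s and K\H{o}v\'ari; we prove it
to keep the paper self-contained and claim no novelty for the argument.
Splitting a sparse series into its even and odd terms is the method of \cite{RU91} and \cite{AD15},
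and Lemma~\ref{l_tail} is a version of \cite[Lemma~2.2(iii)]{AD15}.
Our first step is the usual greedy choice of a subcover. It is close to the selection of lines in
\cite{AD15, AD18}; see also \cite{Bo98}.
The new point is what is kept from this step.
We build the series from monomials that touch the weight at the \emph{endpoints} of the chosen intervals.
The chosen monomials themselves are divided by $3$, and they are inserted only where the others are too small.

\subsection{Organization of the paper}
Section~\ref{s_basic} shows that each of the five properties implies $w\in\Ctrop$.
Section~\ref{s_constr} contains the construction and completes the proof of Theorem~\ref{t_main}.
Section~\ref{s_further} records two consequences, for $\Cbb^d$ and for proper immersions and embeddings.

\section{Proof of Theorem~\ref{t_main}: basic implications}\label{s_basic}

In this section we prove that
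\begin{equation}\label{e_chain}
w\in\Cpspc\Rightarrow w\in\Cmax\Rightarrow w\in\Cess\Rightarrow w\in\Ctrop,
\qquad w\in\Cmap\Rightarrow w\in\Cess.
\end{equation}

\subsection{Immediate implications}
If $f$ has non-negative Taylor coefficients, then $M_f(t)=f(t)$. Hence $w\in\Cpspc$ implies $w\in\Cmax$.
If $w\in\Cmax$ or $w\in\Cmap$, then, after multiplication by a constant, we have finitely many entire functions $f_j$
and $c>0$ such that $cw\le\max_jM_{f_j}\le w$. By \eqref{e_assoc}, $w\in\Cess$.

\subsection{From essential weights to log-tropical ones}

\begin{lemma}[{cf.\ \cite[Lemma~III]{EK56}}]\label{l_EK}
Let $f\not\equiv0$ be entire and let $r>0$.
Then there is a monomial $m$ such that $m\le M_f$ on $(0,+\infty)$ and $m(r)=M_f(r)/3$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$ and $M_f(1)=1$, and write $f(z)=\sum c_kz^k$.
The non-decreasing function $\log M_f(e^x)$ is convex by Hadamard's three-circles theorem.
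A supporting line at $x=0$ gives $\alpha\ge0$ such that $M_f(t)\ge t^\alpha$ for all $t>0$.
Let $n$ be the integer part of $\alpha$.

Suppose that neither $t^n/3$ nor $t^{n+1}/3$ is suitable. Then, for some $a,b>0$,
\[
a^\alpha\le M_f(a)<a^n/3,\qquad b^\alpha\le M_f(b)<b^{n+1}/3.
\]
Since $\alpha-n$ and $n+1-\alpha$ lie in $[0,1]$, this forces $a<1/3$ and $b>3$.
Apply Cauchy's inequalities on $|z|=a$ for $k\le n$ and on $|z|=b$ for $k>n$. We get the contradiction
\[
1\le\sum_{k\ge0}|c_k|\le\frac13\sum_{k=0}^na^{n-k}+\frac13\sum_{k>n}b^{n+1-k}<\frac12+\frac12. \qedhere
\]
\end{proof}

Now let $w\in\Cess$. Put $a_n=\inf_{t>0}w(t)t^{-n}$ and $v(t)=\sup_na_nt^n$ for $t\ge0$.
Then $v$ has the form \eqref{e_trop} with $E=\{n:a_n>0\}$, and $w(0)=a_0\le v\le w$.
Every monomial below $w$ is below $v$, so Lemma~\ref{l_EK} and \eqref{e_assoc} give $\widetilde w\le3v$.
Thus $v\asymp w$.
Finally, $v$ is a weight function. It is non-decreasing and unbounded, it is continuous for $t>0$ because $\log v(e^x)$ is convex,
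and it is continuous at $0$ because $w(0)\le v\le w$.
Hence $w\in\Ctrop$, and \eqref{e_chain} is proved.

\section{Proof of Theorem~\ref{t_main}: $w\in\Ctrop\Rightarrow w\in\Cmap\cap\Cpspc$}\label{s_constr}

\subsection{Setting}\label{ss_set}
Let $w\asymp v$, where the weight function $v$ is given by \eqref{e_trop}.
We look for entire functions $f$ and $g$ with non-negative Taylor coefficients such that $|f|+|g|\asymp v$.

Let $\MM$ be the family of monomials $a_nt^n$, $n\in E$.
Its non-constant members are at most $tv(1)$ for $t\le1$. Hence $0\in E$, $a_0=v(0)$, and \eqref{e_trop} also holds at $t=0$.
If $E$ is finite, then $v(t)\asymp1+t^N$ with $N=\max E\ge 1$, and we take $f=1$, $g=z^N$.
From now on, $E$ is infinite.

For $m\in\MM$, put
\[
I(m)=\{t\ge0:\ 3m(t)>v(t)\}.
\]
For fixed $t$, we have $a_nt^n\le2^{-n}v(2t)\to0$ as $n\to\infty$.
So the supremum in \eqref{e_trop} is attained, and each $t\ge0$ lies in at least one, but only finitely many, of the sets $I(m)$.
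Each $I(m)$ is an interval (possibly empty), being the intersection of the intervals $\{t\ge 0: 3m(t)>p(t)\}$, $p\in\MM$.
It is open in $[0,+\infty)$ by continuity. It is bounded, because $\MM$ contains a monomial of higher degree than $m$.

\subsection{Construction of a sequence of monomials}\label{ss_constr}
\textsl{Step 1.}
Put $s_0=0$. Given $s_k$, choose among the intervals $I(m)$ containing $s_k$ one that extends farthest to the right.
Call it $I(p_k)$, and let $s_{k+1}>s_k$ be its right endpoint. Then
\begin{equation}\label{e_cover}
3p_k\ge v\quad\textrm{on } [s_k,s_{k+1}].
\end{equation}
Since the intervals are open, \emph{no $I(m)$ contains both $s_k$ and $s_{k+1}$}.

This has two consequences. First, $s_k\to+\infty$: otherwise, an interval $I(m)$ containing $\lim s_k$ would contain $s_k$ for all large $k$.
Second, choose $m_k\in\MM$ with $m_k(s_k)=v(s_k)$. Then $s_k\in I(m_k)$, and therefore
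\begin{equation}\label{e_apart}
3m_k(s_i)\le v(s_i)\quad\textrm{if } |i-k|=1.
\end{equation}

\textsl{Step 2.}
Form the list of pairs $(s_0,m_0),(s_1,m_1),\dots$.
For each $k$, if there is a point $\sigma_k\in(s_k,s_{k+1})$ such that
\begin{equation}\label{e_gap}
m_k(\sigma_k)+m_{k+1}(\sigma_k)<v(\sigma_k)/27,
\end{equation}
then fix one such point and insert the pair $(\sigma_k,\,p_k/3)$ between $(s_k,m_k)$ and $(s_{k+1},m_{k+1})$.
Denote the resulting list by $(t_0,u_0),(t_1,u_1),\dots$.
Thus $0=t_0<t_1<\dots$, $t_j\to+\infty$, each $u_j$ is a monomial with $u_j\le v$, and $u_0$ is the constant $v(0)$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{l_list}
For all $i,j\ge0$,
\begin{align}
u_j(t_j)&\ge3u_i(t_j)&&\textrm{if } |i-j|=1;\label{e_peak}\\
u_j+u_{j+1}&\ge v/27&&\textrm{on } [t_j,t_{j+1}].\label{e_big}
\end{align}
\end{lemma}

\begin{proof}
If $(t_j,u_j)=(s_k,m_k)$, then $u_j(t_j)=v(t_j)$.
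A neighbor of $u_j$ is either $m_{k\pm1}$, which is at most $v/3$ at $s_k$ by \eqref{e_apart},
or an inserted monomial, which is at most $v/3$ everywhere.
If $(t_j,u_j)=(\sigma_k,p_k/3)$, then $u_j(t_j)\ge v(t_j)/9$ by \eqref{e_cover},
while the neighbors $m_k$ and $m_{k+1}$ are less than $v/27$ at $t_j$ by \eqref{e_gap}.
This proves \eqref{e_peak}.

If one of $u_j$, $u_{j+1}$ was inserted, then it is at least $v/9$ on $[t_j,t_{j+1}]$ by \eqref{e_cover}.
Otherwise, $[t_j,t_{j+1}]$ is an interval $[s_k,s_{k+1}]$ in which no point satisfies \eqref{e_gap}.
In both cases, \eqref{e_big} holds.
\end{proof}

\begin{lemma}\label{l_tail}
The degrees of the monomials $u_j$ strictly increase. For $t\in[t_k,t_{k+1}]$, put
\[
S=u_k(t)+u_{k+1}(t),\qquad R=\sum_{j\ne k,\,k+1}u_j(t).
\]
Then $R\le S/2$.
\end{lemma}

\begin{proof}
The ratio $u_{j+1}/u_j$ is a constant multiple of a power of $t$.
By \eqref{e_peak}, it is at most $1/3$ at $t_j$ and at least $3$ at $t_{j+1}$.
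So its exponent is positive, and it increases.
For $t\in[t_k,t_{k+1}]$, it follows that $u_{j+1}(t)\le u_j(t)/3$ if $j>k$, and $u_j(t)\le u_{j+1}(t)/3$ if $j<k$.
Hence $R\le S\,(3^{-1}+3^{-2}+\cdots)=S/2$.
\end{proof}

\subsection{Proof of the implication}\label{ss_end}
Put
\[
f(z)=\sum_{j\ \mathrm{even}}u_j(z),\qquad g(z)=\sum_{j\ \mathrm{odd}}u_j(z).
\]
By Lemma~\ref{l_tail}, these are everywhere convergent power series with non-negative coefficients.
Let $|z|=t\in[t_k,t_{k+1}]$. One of $u_k$, $u_{k+1}$ is a term of $f$, and the other is a term of $g$.
So the triangle inequality gives $S-R\le|f(z)|+|g(z)|\le S+R$.
Since $R\le S/2$ and $v(t)/27\le S\le2v(t)$, we obtain
\[
\frac1{54}\,v(|z|)\le|f(z)|+|g(z)|\le3v(|z|),\quad z\in\Cbb.
\]

Thus, for finite and infinite $E$ alike, $|f|+|g|\asymp w$, and the map $(f,g)$ shows that $w\in\Cmap$.
Taking $z=t\ge0$, we get $f(t)+g(t)\asymp w(t)$, so $w\in\Cpspc$.
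Together with \eqref{e_chain}, this proves Theorem~\ref{t_main}. \qed

\section{Further results and applications}\label{s_further}

\subsection{Holomorphic approximation in $\Cbb^d$}
As in \cite[Section~5.1]{AD18}, one passes to several variables with the help of the following result of
A.~B.~Aleksandrov \cite{Aab86}, which builds on \cite{RW83}.
For each $d$, there are $Q\in\Nbb$ and $\delta\in(0,1]$ such that, for every $n\in\Zbb_+$,
some homogeneous holomorphic polynomials $W_{n,1},\dots,W_{n,Q}$ of degree $n$ satisfy
\[
\delta|z|^n\le\max_{1\le q\le Q}|W_{n,q}(z)|\le|z|^n,\quad z\in\Cbb^d.
\]
Our construction gives $2Q$ components in place of the $3Q$ used in \cite{AD18}.

\begin{proposition}
If $w\in\Ctrop$, then there is a holomorphic map $F:\Cbb^d\to\Cbb^{2Q}$ such that $|F(z)|\asymp w(|z|)$.
\end{proposition}

\begin{proof}
If $E$ is finite, use $1$ and $W_{N,1},\dots,W_{N,Q}$ as the non-zero components.
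Otherwise, run Section~\ref{s_constr} with $3$, $9$, $27$ replaced by $K$, $K^2$, $K^3$, where $K=1+2/\delta$.
Lemmas~\ref{l_list} and~\ref{l_tail} then give $K^{-3}v(t)\le S\le2v(t)$ and $R\le S/(K-1)=\delta S/2$.
Define $f_q$ and $g_q$ by replacing each power $z^n$ in $f$ and $g$ by $W_{n,q}(z)$.
These series converge locally uniformly in $\Cbb^d$, and for $|z|=t$,
\[
\delta S-R\le\max_q|f_q(z)|+\max_q|g_q(z)|\le S+R.
\]
So $F=(f_1,\dots,f_Q,g_1,\dots,g_Q)$ is as required.
\end{proof}

\subsection{Proper holomorphic immersions and embeddings}
In \cite[Section~6.1]{AD18}, immersions of $\Cbb$ into $\Cbb^3$ and embeddings of $\Cbb$ into $\Cbb^4$
with prescribed log-tropical growth are obtained. Theorem~\ref{t_main} saves one dimension in each case.

\begin{corollary}
If $w\in\Ctrop$, then there are a proper holomorphic immersion $F:\Cbb\to\Cbb^2$ and a proper holomorphic embedding
$G:\Cbb\to\Cbb^3$ such that $|F|\asymp|G|\asymp w$.
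\end{corollary}

\begin{proof}
Take $f$ and $g$ from Section~\ref{s_constr}.
Since $E$ contains $0$ and a positive integer, $|z|\le Cw(z)$ on $\Cbb$ for a constant $C$.
So we may put $G(z)=(f(z),g(z),z)$.
For the same reason, $F(z)=(f(z)+\varepsilon z,\,g(z))$ satisfies $|F|\asymp w$ for all small $\varepsilon>0$.
The function $g$ is not constant, so the set $\{-f'(z):g'(z)=0\}$ is at most countable.
For $\varepsilon$ outside this set, $F'$ does not vanish.
\end{proof}

\end{document}
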